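# Finding Fullerene Patches by Parsing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fullerene patch is a 2-connected plane graph with inner faces of length 5 or 6, in which boundary vertices have degree 2 or 3 and all other vertices have degree 3. Bonsma and Breuer proved that, for patches with $f_5\le 5$ faces of length 5, one can decide in time $O(n^{3f_5+3})$ whether a given sequence of length $n$ occurs as the sequence of boundary degrees. We give a simpler, self-contained proof. From the sequence we write down one word of length $O(n^3)$, and a patch exists if and only if a fixed context-free grammar generates this word. The method also lowers the worst-case running time from $O(n^{18})$ to $O(n^7)$.

## 1 Introduction

This paper concerns a problem from the enumeration of fullerenes, the carbon molecules whose bonds form 3-regular plane graphs with faces of length 5 and 6. Such graphs can be assembled from disc-shaped fragments, and one wants to know which boundaries these fragments can have.

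A *(fullerene) patch* is a simple 2-connected plane graph whose inner faces have length 5 or 6, whose boundary vertices have degree 2 or 3, and whose other vertices have degree 3. A patch is a *solution* to the sequence $S=x_0,\dots,x_{n-1}$ if its boundary cycle can be labeled $v_0,\dots,v_{n-1}$ so that each $v_i$ has degree $x_i$.

FULLERENE PATCH - BOUNDARY CODE
INSTANCE: A sequence $S\in\{2,3\}^n$.
QUESTION: Does $S$ have a solution?

For a patch $G$, write $d_i(G)$ for the number of boundary vertices of degree $i$, and $f_5(G)$ for the number of inner 5-faces.

**Proposition 1** *Every patch $G$ satisfies $f_5(G)=6-d_2(G)+d_3(G)$.*

(With $v$ vertices, $e$ edges and $f$ inner faces, combine $v-e+f=1$, $2e=3v-d_2$ and $2e=6f-f_5+d_2+d_3$.) So $S$ determines the number of 5-faces of its solutions, and we denote this number by $f_5(S)$. Bonsma and Breuer [2, Corollary 13] solved the problem in time $O(n^{3f_5(S)+3})$ when $f_5(S)\le5$. We prove their theorem in the following stronger form.

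**Theorem 2** *For sequences $S$ of length $n$ with $0\le f_5(S)\le 5$, the existence of a solution can be decided in time $O(n^{\min\{3f_5(S)+3,\,7\}})$.*

*Algorithmic techniques* A sequence can have several solutions even when $f_5=0$ [6]. The early algorithms [4, 5] remove one face at a time and branch, with no polynomial bound. For $f_5=0$, Bonsma and Breuer [1] obtained time $O(n^3)$ by a reduction to non-crossing matchings. Shor and Van Wyk [9] treated a related question on self-overlapping curves by dynamic programming. The algorithm of [2] guesses a path from the boundary to each 5-face, cuts the patch open with four types of operations, and finally calls the algorithm of [1].

We keep two geometric ideas from [2]. First, no vertex is far from the boundary; this is proved by peeling off layers of faces, as in [3]. Second, shortest paths from the boundary can be chosen with at most one bend, an idea that [2] credits to Brinkmann. We give short proofs of both.

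The new step is to use such paths for *all* vertices at once. They form a spanning forest, and all forests that can arise fit into a single tree of polynomial size, which depends only on $S$. It remains to prune this tree and to join the loose ends into 5-faces and 6-faces. That is a parsing problem. It treats both face lengths alike, and it needs no cutting operations, no branching, and no subroutine for $f_5=0$. The tools are classical: Mullin's encoding of a plane graph along a spanning tree [7], and the Cocke–Younger–Kasami algorithm [10]. Decomposing a plane graph along a shallow spanning tree is also familiar from [8].

Section 2 describes the encoding. Section 3 gives the algorithm, first with the bound $O(n^9)$ and then with the exponents of Theorem 2. Section 4 discusses larger values of $f_5$. A star indicates that the proof is given in the appendix.

## 2 Preliminaries

We assume $n\ge3$, and we draw solutions with their interior to the left of $v_0,\dots,v_{n-1}$. A *boundary face* is an inner face containing a boundary edge. Since degrees are at most 3, every inner face containing a boundary vertex is a boundary face. The largest distance from a vertex of $G$ to the boundary is denoted by $\operatorname{dist}(G)$. A path that passes only through vertices of degree 3 turns left or right at each of them, which gives its *turn word* over $\{L,R\}$.

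We encode trees by words in the four letters $[$, $]$, $-$ and $\bullet$. A *block* is either the letter $\bullet$ or a word $[BB']$, where $B$ and $B'$ are blocks. A *tree word* for $S$ is a word
$$A_0-A_1-\cdots-A_{n-1},$$
where $A_i$ is a block if $x_i=3$ and is empty if $x_i=2$. A *pruning* of a tree word is obtained by replacing some disjoint blocks in it by $\bullet$.

A tree word describes the following drawing. The path $v_0,\dots,v_{n-1}$ runs from left to right, and $A_i$ grows upwards from $v_i$. The block $\bullet$ is a *stub*, that is, an edge with a loose end. The block $[BB']$ is an edge to a new vertex, where $B$ branches off to the left and $B'$ to the right. We read the word by walking along the upper side of the drawing. An edge of the path is read as $-$, and any other tree edge as $[$ on the way up and $]$ on the way down.

Join the stubs in pairs by disjoint *arcs* above the drawing, and add one more arc from $v_0$ to $v_{n-1}$ above all others. The resulting plane multigraph is a *closure* of the tree word. It is bounded by the cycle $v_0,\dots,v_{n-1}$, each $v_i$ has degree $x_i$, and all other vertices have degree 3. Each inner face lies directly below one arc $e$, and its remaining edges are found as follows.

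> (†) Read the part of the word below $e$ from left to right. Each letter other than $\bullet$ gives one edge. At a $\bullet$, jump past its partner; the arc joining the two gives one edge.

Conversely, let $T$ be a spanning tree of a solution $G$ that contains the path $v_0,\dots,v_{n-1}$. Cut every edge outside $T$, except $v_{n-1}v_0$, into two stubs. This gives *the tree word of $T$*, and $G$ is one of its closures.

**Proposition 3** (\*) *A closure whose inner faces all have length 5 or 6 is simple and 2-connected, and hence a solution to $S$.*

## 3 The Algorithm

We begin with the two geometric facts, which are the counterparts of Lemmas 3 and 5 in [2].

**Lemma 4** (\*) *If $G$ is a patch with $f_5(G)\le5$, then $\operatorname{dist}(G)\le 2d_2(G)$.*

**Definition 5** *A word over $\{L,R\}$ is a* 1-bend word *if $LL$ does not occur in it and $RR$ occurs at most once, counting overlapping occurrences.*

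**Lemma 6** (\*) *Every patch has a spanning forest in which each tree contains exactly one boundary vertex, its root. The forest can be chosen so that, for every non-boundary vertex $x$, the path from the root to $x$ is a shortest path from the boundary to $x$ and has a 1-bend turn word.*

Now fix $d\ge1$. For words $w$ over $\{L,R\}$, define
$$B_w=\begin{cases}[\,B_{wL}\,B_{wR}\,]&\text{if $w$ is a 1-bend word of length less than $d$,}\\ \bullet&\text{otherwise.}\end{cases}$$
Let $W(S,d)$ be the tree word for $S$ in which every nonempty $A_i$ equals $B_\varepsilon$, where $\varepsilon$ is the empty word. Its tree contains, at each $v_i$ with $x_i=3$, all paths of length at most $d$ with a 1-bend turn word.

There are at most $m+1$ 1-bend words of length $m$: at most two without $RR$, and one for each place where $RR$ can stand. So the tree has $O(nd)$ vertices at each depth, and $W(S,d)$ has length $N=O(nd^2)$.

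The grammar is a transcription of (†).

**Definition 7** *A* link *is either one of the letters $[$, $]$, $-$, or a word $BXB'$, where $B$ and $B'$ are blocks and $X$ is a 4-chain or a 5-chain. An* $a$-chain *is a concatenation of $a$ links.*

For example, let $S$ consist of three copies of $3,2,2,2$. Then $W(S,1)$ is

```
[••]----[••]----[••]---
```

The factor `•]----[••]` is a link `E`, since its two outer blocks enclose five letters. Next, `•E----[••]` is a link `F`. The whole word is the 5-chain `[F---`. This parse describes three 6-faces around a common vertex.

**Proposition 8** *A tree word $W$ is a 4-chain or a 5-chain if and only if some pruning of $W$ has a closure whose inner faces all have length 5 or 6.*

**Proof:** Take a parse of $W$ as a 4-chain or 5-chain. For every link $BXB'$ in the parse, replace $B$ and $B'$ by stubs, and pair these two stubs. The replaced blocks are disjoint. They contain all stubs of $W$, because $\bullet$ is not a link. Any two links of the parse are nested or disjoint, so the pairs can be joined by disjoint arcs. By (†), the face below an arc consists of that arc and one edge for each link of the chain below it. So it has length 5 or 6.

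Conversely, take such a closure, and put the pruned blocks back in place of their stubs. By (†) and induction, starting with the innermost arcs, the factor of $W$ below each arc is a 4-chain or a 5-chain. For the outermost arc, this factor is $W$. □

Algorithm 1 is the usual table algorithm for this grammar. The *positions* $0,\dots,N$ are the gaps between the letters of $W$, together with its two ends. We write $W_{p,r}$ for the factor between positions $p$ and $r$.

**Algorithm 1**

INPUT: A sequence $S$ and an integer $d\ge1$.

```
1. W := W(S,d)
2. for all positions p < r, in order of increasing r - p:
3.     if W_{p,r} is a single letter other than •, or consists of a block,
       a factor marked 4 or 5, and a block, then mark W_{p,r} with 1
4.     for all q with p < q < r and all a in {1,2,3,4}:
5.         if W_{p,q} is marked a and W_{q,r} is marked 1,
           then mark W_{p,r} with a+1
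6. if W is marked 4 or 5 then output 'yes' else output 'no'
```

**Theorem 9** *If Algorithm 1 outputs 'yes', then $S$ has a solution. If $S$ has a solution $G$ with $\operatorname{dist}(G)\le d$, then Algorithm 1 outputs 'yes'.*

**Proof:** By induction on its length, a factor receives the mark $a\le5$ exactly when it is an $a$-chain. The first claim therefore follows from Propositions 8 and 3.

For the second claim, add the path $v_0,\dots,v_{n-1}$ to the forest of Lemma 6. This gives a spanning tree $T$ of $G$. Every path from a root in the forest has a 1-bend turn word of length less than $d$, so the tree word of $T$ is a pruning of $W(S,d)$. Since $G$ is a closure of this word, Proposition 8 applies. □

At most one block starts at $p$ and at most one ends at $r$, so Line 3 takes constant time once the brackets have been matched. Hence Algorithm 1 takes time $O(N^3)$. By Lemma 4 we may choose $d=2n$ when $f_5(S)\le5$.

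**Corollary 10** *For $f_5(S)\le5$, the existence of a solution can be decided in time $O(n^9)$.*

This proves that the problem is solvable in polynomial time, and it already gives the bound of [2] for $2\le f_5(S)\le5$. The remaining two statements only lower the exponent. The first comes from skipping useless triples $(p,q,r)$.

**Theorem 11** (\*) *Algorithm 1 can be modified, without affecting Theorem 9, to run in time $O(n^3d^4)$. If $f_5(S)=1$ and $d\le 2n$, it can be modified to run in time $O(n^6)$.*

The second is the decision version of the main result of [1], which [2] quotes. We include a proof for completeness.

**Proposition 12** (\*) *For $f_5(S)=0$, the existence of a solution can be decided in time $O(n^3)$.*

Theorem 2 follows from Proposition 12 when $f_5(S)=0$. Otherwise it follows from Lemma 4 and Theorems 9 and 11, with $d=2n$.

## 4 Discussion

Algorithm 1 needs the hypothesis $f_5\le5$ only for Lemma 4. Theorems 10 and 12 of [2] allow any value of $f_5$, provided that $S$ has either no solution or a solution with $\operatorname{dist}(G)\le n-3$. The exponent there grows with $f_5$. Under the same assumption, our Theorems 9 and 11 give time $O(n^7)$ regardless of $f_5$.

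Conjecture 1 of [2] states that every solvable sequence has a solution with $\operatorname{dist}(G)\le\max\{n-3,10\}$. By the above, this conjecture would place the unrestricted problem in P, whereas [2] asks whether that problem is NP-hard. A positive answer to the following weaker question would have the same consequence. We leave it open.

**Question 1** *Is there a polynomial $P$ such that every solvable sequence of length $n$ has a solution $G$ with $\operatorname{dist}(G)\le P(n)$?*

## References

1. P. Bonsma and F. Breuer. Counting hexagonal patches and independent sets in circle graphs. arXiv:0808.3881, 2008.
2. P. Bonsma and F. Breuer. Finding fullerene patches in polynomial time. arXiv:0907.2627, 2009.
3. J. Bornhöft, G. Brinkmann and J. Greinus. Pentagon–hexagon-patches with short boundaries. *European J. Combin.* 24:517–529, 2003.
4. G. Brinkmann and B. Coppens. An efficient algorithm for the generation of planar polycyclic hydrocarbons with a given boundary. *MATCH Commun. Math. Comput. Chem.* 62:209–220, 2009.
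5. M. Deza, P. W. Fowler and V. Grishukhin. Allowed boundary sequences for fused polycyclic patches and related algorithmic problems. *J. Chem. Inf. Comput. Sci.* 41:300–308, 2001.
6. X. Guo, P. Hansen and M. Zheng. Boundary uniqueness of fusenes. *Discrete Appl. Math.* 118:209–222, 2002.
7. R. C. Mullin. On the enumeration of tree-rooted maps. *Canad. J. Math.* 19:174–183, 1967.
8. N. Robertson and P. D. Seymour. Graph minors. III. Planar tree-width. *J. Combin. Theory Ser. B* 36:49–64, 1984.
9. P. W. Shor and C. J. Van Wyk. Detecting and decomposing self-overlapping curves. *Comput. Geom.* 2:31–50, 1992.
10. D. H. Younger. Recognition and parsing of context-free languages in time $n^3$. *Information and Control* 10:189–208, 1967.

## A Omitted Proofs

**Proof of Proposition 3:** The closure $G$ is connected, has degrees 2 and 3, and has no face of length 1 or 2. A loop would bound a face on one of its sides, so there are no loops. Similarly, a 2-cycle must have one further edge on each side, and both of these edges are bridges.

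Suppose that $G$ has a bridge $e$. Choose $e$ so that the component $H$ of $G-e$ not containing the boundary is as small as possible. Then $H$ contains no bridge of $G$, and hence no 2-cycle. The inner face at $e$ traverses $e$ twice. Since its facial walk never turns back, it also contains a cycle of $H$ and a cycle outside $H$. So its length is at least $2+3+2=7$, a contradiction. Thus $G$ has no bridges, and therefore no 2-cycles. A connected bridgeless graph with degrees at most 3 is 2-connected. □

**Proof of Lemma 4:** We use induction on $d_2(G)$. Note that $d_2(G)>d_3(G)$ by Proposition 1. A vertex on a boundary face is within distance 2 of the boundary. For any other vertex $x$, consider the union of the inner faces that are not boundary faces, and let $H$ be its component containing $x$. Every face next to $H$ is a boundary face, so $H$ has no holes. As degrees are at most 3, $H$ is bounded by a cycle. So it is a patch with $f_5(H)\le5$.

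The vertices of degree 2 in $H$ divide its boundary into $d_2(H)$ paths, each lying on a boundary face of $G$. Consecutive paths lie on different faces, since $G$ has no bridge. In fact all these faces are different. If one face $g$ contained two of the paths, then a closed curve through $g$ and $H$ would enclose another of these faces and separate it from the outer face.

Since $G$ has at most $d_3(G)$ boundary faces, we get $d_2(H)\le d_3(G)<d_2(G)$. By induction, $x$ is within distance $2d_2(H)$ of a boundary vertex of $H$, and this vertex lies on a boundary face of $G$. So $x$ is within distance $2d_2(H)+2\le2d_2(G)$ of the boundary of $G$. □

**Proof of Lemma 6:** Call a path *short* if it is a shortest path from the boundary to its last vertex. A short path of positive length is determined by its first vertex $v_i$ and its turn word. For each non-boundary vertex $x$, let $P_x$ be the short path to $x$ with the smallest $i$ and, subject to this, the alphabetically first turn word. If $y$ is a non-boundary vertex of $P_x$, then $P_x$ begins with $P_y$, since otherwise substituting $P_y$ would improve $P_x$. So these paths and the boundary vertices form a spanning forest with one root in each tree. It remains to check the turn words.

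Suppose that a short path makes two equal turns in a row. Then three consecutive edges of it lie on an inner face. *Flip* the path by replacing them with the other edges of that face (this is the $f$-change of [2]). The length does not increase, so the result is again a short path, and the face has length 6. The three edges are not the first three, since the new path would then start with a boundary edge. So some turn precedes the two equal turns. It is opposite to them, since otherwise the new path would turn back. The flip reverses the two equal turns, the turn before them, and the turn after them if there is one.

Hence an $LL$ in the turn word of $P_x$ would be part of $RLL$. Flipping this to $LRR$ gives an alphabetically earlier word, so $LL$ does not occur.

Next, no short path has a factor $RR(LR)^mR$ in its turn word. For $m=0$ this holds because $RR$ is always preceded by $L$. For $m>0$, flipping the first $RR$ changes the factor to $LL\,RR(LR)^{m-1}R$, and induction applies. In a word without $LL$, two successive occurrences of $RR$ would produce such a factor. So $RR$ occurs at most once in the turn word of $P_x$. □

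**Proof of Theorem 11:** Skipping triples $(p,q,r)$ in Line 4 cannot create a wrong mark. So it suffices to keep the triples used by the parse that the proof of Theorem 9 obtains from a solution $G$. Everything outside Lines 4 and 5 takes time $O(N^2)=O(n^2d^4)$.

Each position is a corner at a vertex of the tree described by $W$. Its *depth* is the number of brackets open there. When the parse extends a chain $W_{p,q}$ by a link $W_{q,r}$, the positions $p,q,r$ are corners of one face of $G$. By Lemma 6, their depths are distances to the boundary of $G$, so they differ by at most 3. There are $O(nd)$ positions of each depth. Thus only $O(N(nd)^2)=O(n^3d^4)$ triples remain, and they can be enumerated from lists of the positions of each depth.

Now let $f_5(S)=1$ and $d\le2n$. Map the tree into the hexagonal lattice $\Lambda$, preserving all turns, where the path turns left at $v_i$ if $x_i=2$ and right if $x_i=3$. Each position $p$ becomes a corner of a hexagon $h(p)$.

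Call a link or chain of the parse *flat* if no 5-face lies below an arc within it. We claim that a flat link leads from a corner of a hexagon to the next corner of the same hexagon. For a letter this is clear. For $BXB'$, by induction the five links of $X$ lead along five sides of a hexagon. So the initial edges of $B$ and $B'$ are both mapped to its sixth side, in opposite directions. The link runs along this side in the neighboring hexagon, which proves the claim.

Since $G$ has only one 5-face, one of $W_{p,q}$ and $W_{q,r}$ is flat. So we may also require $h(q)\in\{h(p),h(r)\}$. A path with a 1-bend turn word consists of at most two zigzags, whose directions are not parallel and are fixed by its root and first turn. Hence only $O(1)$ such paths from a given root end at a given vertex of $\Lambda$, and each hexagon equals $h(q)$ for $O(n)$ positions $q$. There are $O(N\cdot nd)=O(n^5)$ pairs $(p,r)$ whose depths differ by at most 3, so the total time is $O(n^6)$. □

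**Proof of Proposition 12:** We use the matching criterion of [1]. Draw $\Lambda$ with some edges vertical, so that the other edges form horizontal zigzag lines with rows of hexagons between them. Map $v_0,v_1,\dots$ into $\Lambda$ as above. The induction on flat links, applied to any spanning tree containing $v_0,\dots,v_{n-1}$, shows that this map extends to every solution and preserves turns. So we may assume that the boundary is mapped to a closed walk with the prescribed turns.

Call $i$ *active* if $x_i=3$ and the third lattice edge at $v_i$ is not vertical. Call two active indices $i,j$ *compatible* if these edges are the first and last edge of a horizontal path from $v_i$ to $v_j$. We claim that $S$ has a solution if and only if the active indices have a non-crossing perfect matching of compatible pairs. This can be tested in time $O(n^3)$: for each interval of active indices, try all partners for its first index.

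In a solution, the non-vertical edges outside the boundary cycle form disjoint paths, and these give such a matching.

Conversely, take such a matching with $c$ pairs. Draw the cycle $v_0,\dots,v_{n-1}$, and join each pair inside it by a copy of its horizontal path. Each of the $c+1$ inner faces is mapped to a closed walk that turns right only where a left turn would enter a vertical edge. Such a walk keeps one row of hexagons on its left. It runs along the bottom of the row, up, back along the top, and down, and does so $m\ge1$ times. So its left turns outnumber its right turns by $6m$.

Add up this excess over all faces. The boundary alone contributes $d_2-d_3=6$. Each of the $c$ paths adds 6, because at both ends it replaces a right turn by two left turns, and its other turns cancel. The total is $6(c+1)$, so $m=1$ for every face. Thus every face is the outline of consecutive hexagons in a row, and inserting the missing vertical edges gives a solution. □
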